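# Shear coordinates under pinching: a universal length inequality, monomial charts, and the image of the Ptolemy homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roger showed that, when a multicurve is pinched, certain sums of shears converge to the shear coordinates of the limit surface. We replace this limit theorem by an explicit inequality valid on all of Teichmüller space. Its error is quadratic in the length of the multicurve, independent of the surface and the triangulation, and optimal up to a factor 2. We also give a convergence criterion with no hypothesis on lengths, and we determine the image of Roger's homomorphism of Ptolemy groupoids.

## 1. Introduction

### 1.1 Notation

Let $S$ be a connected oriented surface of finite type, with at least one puncture and $\chi(S)<0$. Let $\lambda$ be an ideal triangulation, with self-folded triangles allowed. Let $\gamma=\gamma_1\cup\dots\cup\gamma_l$ be a nonempty multicurve in minimal position with $\lambda$.

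The surface $S_\gamma=S\smallsetminus\gamma$ has the *old* punctures of $S$, and a pair $v,\bar v$ of *new* punctures for each $\gamma_i$. A closed curve is *essential* if it is neither null-homotopic nor peripheral.

The multicurve cuts the edges of $\lambda$ into *segments*. Their isotopy classes form an ideal triangulation $\mu=\lambda_\gamma$ of $S_\gamma$ [R1, Lemma 4]. Write $\sigma=\sigma(m)\in\mathbb R^\lambda$ for the logarithmic shears of $m\in\mathcal T(S)$, and put $\sigma(c)=\sigma_e$ for a segment $c$ of an edge $e$. The logarithm of Roger's map $\Theta_{\gamma,\lambda}$ is
$$\theta:\mathbb R^\lambda\to\mathbb R^\mu,\qquad(\theta\sigma)_f=\sum_{c\text{ in the class }f}\sigma(c).$$

For $y\in\mathbb R^\mu$, let $X_y$ be the hyperbolic structure on $S_\gamma$ glued from ideal triangles with shears $y$, and let $\ell_y$ be its length function. Let $s_v(y)$ be the sum of $y$ over the edge-ends at a puncture $v$. The loop around $v$ has length $|s_v(y)|$. Counting ends of segments gives
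$$s_p(\theta\sigma)=s_p(\sigma),\qquad s_v(\theta\sigma)=s_{\bar v}(\theta\sigma)=s_i:=\sum_e|e\cap\gamma_i|\,\sigma_e\tag{1}$$
for each old puncture $p$ and for the pair $v,\bar v$ coming from $\gamma_i$. We write $\mathrm{Cr}_{\gamma,\lambda}(m)=X_{\theta\sigma(m)}$.

As in [R2], a sequence converges to $m_\gamma\in\mathcal T(S_\gamma)$ if the lengths of all simple closed curves in $S_\gamma$, including the peripheral ones, converge to their $m_\gamma$-lengths.

### 1.2 Previously known results

Roger [R1, R2] proved the following.

1. The map $\lambda\mapsto\lambda_\gamma$ extends to a homomorphism $\pi_\gamma:\mathrm{Pt}(S)\to\mathrm{Pt}(S_\gamma)$. He remarks that it is not surjective in general.
2. Fix $\lambda$ and **assume** $\ell_{m_t}(\gamma)\to0$. Then $m_t\to m_\gamma$ if and only if $\theta\sigma(m_t)$ tends to the shear vector of $m_\gamma$.
3. In this limit, $\theta$ intertwines each fixed coordinate change, and each fixed mapping class, with its counterpart on the strata.

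Related work describes degenerations by $\lambda$-lengths [MP, LP] or cluster completions [FG2], and studies crushing and projections in flip graphs [B, DP]. Quadratic estimates are known for the different operation of replacing a short boundary of a pair of pants by a cusp [BMMS].

To my knowledge, statements 1–3 remain the best results on these questions. I know of no error bound or uniformity in statements 2 and 3, and no description of the image in statement 1. This account of the literature is from memory.

### 1.3 New results

**Theorem A (universal inequality).** *Let $S,\lambda,\gamma$ and $m\in\mathcal T(S)$ be arbitrary, and let $y=\theta\sigma(m)$. Put*
$$\delta_i=2\cosh\frac{\ell_m(\gamma_i)}2-2\cosh\frac{s_i}2,\qquad\delta=\max_i\delta_i,\qquad\varepsilon=\max_i\ell_m(\gamma_i).$$
*Then $|s_i|\le\ell_m(\gamma_i)$, and every essential simple closed curve $\alpha$ of $S_\gamma$ satisfies*
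$$\boxed{\ \ell_y(\alpha)\le\ell_m(\alpha)\le(1+\delta)\,\ell_y(\alpha)\le e^{\varepsilon^2/4}\,\ell_y(\alpha).\ }$$
*For $c<\frac12$, neither $1+c\delta$ nor $e^{c\varepsilon^2/4}$ is a valid upper bound for $\ell_m(\alpha)/\ell_y(\alpha)$, even for arbitrarily small $\varepsilon$.*

There is no smallness or compactness assumption. The exponent 2 is optimal. The best coefficient of $\delta$ lies in $[\frac12,1]$, and I do not determine it.

**Corollary.**

*(a) Suppose $\ell_{m_n}(\gamma)\to0$, and let $\lambda_n$ be any sequence of triangulations. Then $m_n\to m_\gamma$ if and only if $\mathrm{Cr}_{\gamma,\lambda_n}(m_n)\to m_\gamma$.*

*(b) Let $d_{ls}(X,X')=\sup_\alpha|\log(\ell_X(\alpha)/\ell_{X'}(\alpha))|$, over essential simple closed curves, with $\sup\emptyset=0$. For all $m,\lambda,\lambda'$ and all mapping classes $\varphi$,*
$$d_{ls}\big(\mathrm{Cr}_{\gamma,\lambda}(m),\mathrm{Cr}_{\gamma,\lambda'}(m)\big)\le\frac{\varepsilon^2}4,\qquad d_{ls}\big(\varphi^*\mathrm{Cr}_{\gamma,\lambda}(m),\mathrm{Cr}_{\varphi^{-1}\gamma,\lambda}(\varphi^*m)\big)\le\frac{\varepsilon^2}4.$$

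Statement 2 is the case of (a) with $\lambda_n$ constant. Part (b) makes statement 3 quantitative, and uniform over the whole Ptolemy groupoid and the whole mapping class group.

Next, let $Z\subset\mathbb R^\mu$ be the subspace where $s_p=0$ at old punctures and $s_v=s_{\bar v}$ at new ones.

**Theorem B (no length hypothesis).** *There are explicit Laurent monomials $q_1,\dots,q_l$ in the exponential shears $e^{\sigma_e}$ with the following properties.*

1. *The map $(y,q)=(\theta\sigma,q):\mathcal T(S)\to Z\times(0,\infty)^l$ is a diffeomorphism.*
2. *For each homotopically nontrivial closed curve $\alpha\subset S_\gamma$, the function $2\cosh(\ell_m(\alpha)/2)$ is a polynomial in $q$. Its coefficients are nonnegative analytic functions of $y$, and its constant term is $2\cosh(\ell_y(\alpha)/2)$. Moreover $\delta_i=q_iP_i(y,q)$, where $P_i$ is a polynomial with such coefficients and $P_i(y,0)>0$.*
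3. *Let $m_\gamma\in\mathcal T(S_\gamma)$ have shear vector $y_\infty$. An arbitrary sequence $m_n\in\mathcal T(S)$ converges to $m_\gamma$ if and only if $(y,q)(m_n)\to(y_\infty,0)$. In that case*
$$\ell_{m_n}(\gamma_i)^2=s_i^2+\big(4P_i(y_\infty,0)+o(1)\big)q_i.$$

**Theorem C (the image of $\pi_\gamma$).** *For an ideal triangulation $\mu$ of $S_\gamma$, the following are equivalent.*

1. *$\mu=\lambda_\gamma$ for some $\lambda$.*
2. *There is $\omega\in(0,\infty)^\mu$ with $s_v(\omega)=s_{\bar v}(\omega)$ for all new punctures $v$.*
3. *There is no nonempty set $J$ of new punctures, with $J\cap\bar J=\emptyset$, such that every edge with one end in $J$ has its other end in $\bar J$.*

*Consequently, $\pi_\gamma$ is surjective if and only if every $\gamma_i$ is separating.*

**Credit for ideas.** Positive trace expansions are standard [FG1]. Roger uses them in [R2, Appendix B], where he also observes that partial sums of shears diverge under pinching. The easy inequality $\ell_y\le\ell_m$ is a variant of Thurston's principle that deleting strips shortens curves [T, PT, DGK]. The gaps in §3.3 are inspired by McShane's [M]. The vectors $b(t)$ in §5 are Thurston's shear coordinates of weighted multicurves.

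## 2. Bands and holonomy

### 2.1 Standard facts

We use the following facts about shear coordinates [T, FG1].

**(F1)** The completion of $X_y$ has finite area, with a cusp or a boundary geodesic of length $|s_v(y)|$ at each puncture $v$. The universal cover of each component embeds as a convex subset of $\mathbb H^2$. Distinct vertices of the lifted triangulation give distinct points at infinity. An essential simple closed curve is represented by a simple closed geodesic in the interior.

**(F2)** Shear coordinates identify Teichmüller space with the subspace where all $s_v$ vanish. If $y_\infty$ is in this subspace and $y_n\in\mathbb R^\mu$, then $y_n\to y_\infty$ if and only if the lengths of all simple closed curves, including peripheral ones, converge to their $y_\infty$-lengths.

**(F3)** Put $o=\sqrt{-1}\in\mathbb H^2$ and
$$D(t)=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad N_+(w)=\begin{pmatrix}1&w\\0&1\end{pmatrix},\quad N_-(w)=\begin{pmatrix}1&0\\w&1\end{pmatrix}.$$
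Write $N_\pm(w)=I+wE_\pm$. The *midpoint* of a side of an ideal triangle is the projection of the opposite vertex. On crossing an edge, its shear is the signed distance, positive to the left, from the midpoint for the triangle being left to the midpoint for the triangle being entered.

Suppose a closed curve crosses edges $f_1,\dots,f_M$, and turns left ($\eta_r=+$) or right ($\eta_r=-$) after $f_r$. Its holonomy is
$$\prod_{r=1}^M D(y_{f_r})N_{\eta_r}(1),\tag{2}$$
with trace $2\cosh(\ell_y/2)$. The partial product preceding $D(y_{f_r})$ maps the imaginary axis to the developed edge $f_r$. It sends $\infty$ to the left end, and $o$ to the midpoint for the triangle being left. The same statements hold for $(\lambda,\sigma)$.

We also note that **the forms $s_v$ are linearly independent**. A relation $\sum h(v)s_v=0$ says that $h(v)+h(v')=0$ for every edge $vv'$. Going around each triangle gives $h=0$.

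### 2.2 Bands

The multicurve cuts each triangle of $\lambda$ into *pieces*. One of them, the *core*, meets all three sides. Each other piece is *thin* and meets exactly two sides. The common vertex of those two sides is its *apex*. The arc of $\gamma$ bounding it on the side away from the apex is its *base*.

Thin pieces are glued along segments into chains. No chain closes up, because no component of $S_\gamma$ is an annulus. So each segment lies in a *band*
$$R_0,c_0,R_1,c_1,\dots,R_k,c_k,R_{k+1}\qquad(k\ge0),$$
where $R_0,R_{k+1}$ are cores, the other $R_j$ are thin, and the $c_j$ are segments. The cores correspond to the triangles of $\mu$, and the bands to its edges.

A thin piece in the band of $f$ is *based at* the end of $f$ where its base lies. That end is always at a new puncture.

Cross the band in the order displayed. Put $\nu_j=+1$ if the apex of $R_j$ is on the left, and $\nu_j=-1$ otherwise. Define
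$$\Sigma_j=\sigma(c_0)+\dots+\sigma(c_{j-1}),\qquad w_j=e^{\nu_j\Sigma_j}.\tag{3}$$

**Lemma 1.** *Let $y=\theta\sigma(m)$, and let $\alpha\subset S_\gamma$ be a homotopically nontrivial closed curve. Its $m$-holonomy is obtained from (2) by inserting, before each $D(y_f)$, the product $N_{\nu_1}(w_1)\cdots N_{\nu_k}(w_k)$ of the corresponding band. In particular, $\ell_y(\alpha)\le\ell_m(\alpha)$.*

*Proof.* In $S$, the curve makes the same turns in the cores, and crosses a band in place of each edge of $\mu$. Since $D(t)N_\pm(w)=N_\pm(e^{\pm t}w)D(t)$, a band contributes
$$D(\sigma(c_0))N_{\nu_1}(1)D(\sigma(c_1))\cdots N_{\nu_k}(1)D(\sigma(c_k))=N_{\nu_1}(w_1)\cdots N_{\nu_k}(w_k)D(y_f).$$
All the matrices have nonnegative entries, and $N_\pm(w)\ge I$ entrywise. So the insertions do not decrease the trace. ∎

For a point $z$ of the geodesic edge $f\subset X_y$, let $h(z)$ be its signed distance, positive to the left, from the midpoint for the triangle being left. Define the *width* of $R_j$ at $z$ by
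$$w_{R_j}(z)=e^{\nu_j(\Sigma_j-h(z))}.$$
Reversing the crossing direction replaces $(\nu_j,\Sigma_j,h)$ by $(-\nu_j,\,y_f-\Sigma_j,\,y_f-h)$. So the width does not depend on the direction. It grows at unit exponential rate towards the end where the piece is based.

## 3. The inequality

Lemma 1 gives $\ell_y(\alpha)\le\ell_m(\alpha)$. Applied to $\gamma_i$, it gives $|s_i|\le\ell_m(\gamma_i)$. Comparing power series gives
$$1+\delta\le2\cosh(\varepsilon/2)-1\le e^{\varepsilon^2/4}.$$
It remains to prove $\ell_m(\alpha)\le(1+\delta)\ell_y(\alpha)$. Realise $\alpha$ as a simple closed geodesic of $X_y$. It crosses $\mu$ at finitely many points $z_1,\dots,z_M$, indexed cyclically.

### 3.1 The gain in length is at most the total width

**Lemma 2.** *With $R$ ranging over the thin pieces in the band of the edge through $z_r$,*
$$\ell_m(\alpha)-\ell_y(\alpha)\le\sum_r\sum_Rw_R(z_r).$$

*Proof.* Put $h_r=h(z_r)$ and
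$$G_r=D(-h_r)D(y_{f_r})N_{\eta_r}(1)D(h_{r+1}).$$
The function $\|G\|=d_{\mathbb H^2}(o,Go)$ is subadditive under products, and is at least the translation length of $G$. By (F3), $\|G_r\|$ is the length of $\alpha$ from $z_r$ to $z_{r+1}$. Hence $\sum\|G_r\|=\ell_y(\alpha)$.

By Lemma 1, the $m$-holonomy of $\alpha$ is conjugate to
$$B_1G_1\cdots B_MG_M,\qquad B_r=\prod_jN_{\nu_j}\big(w_{R_j}(z_r)\big).\tag{4}$$
A horocyclic arc of length $w$ joins $o$ to $N_\pm(w)o$, so $\|N_\pm(w)\|\le w$. Subadditivity finishes the proof. ∎

### 3.2 The widths based at a puncture

Work in the universal cover of a component of $X_y$, with lifted triangulation $\tilde\mu$. Let $\xi$ be a vertex over a new puncture of valence $d$ coming from $\gamma_i$. Normalise so that $\xi=\infty$.

The edges at $\xi$ are vertical lines $\operatorname{Re}z=x_j$, where $x_j$ increases with $j\in\mathbb Z$. The stabiliser of $\xi$ is generated by an affine map $g$, of slope $\kappa>0$, with $g(x_j)=x_{j+d}$.

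On the $j$-th line, the total width of the pieces based at $\xi$ has the form $a_j\operatorname{Im}z$, with $a_j\ge0$. Put
$$\Delta_j=\kappa^{-1/2}(x_{j+d}-x_j)=\sqrt{(x_{j+d}-x_j)(x_j-x_{j-d})}.$$

**Lemma 3.** *Over any $d$ consecutive indices, $\sum a_j\Delta_j\le\delta_i$.*

*Proof.* Apply Lemma 1 to the peripheral loop that crosses these $d$ lines with $\xi$ on its left. Its $m$-trace is $2\cosh(\ell_m(\gamma_i)/2)$. Expand this trace by writing each inserted factor as $I+wE_\pm$. All terms are nonnegative, and the constant term is $2\cosh(s_i/2)$.

A piece based at $\xi$ has its apex on the right, so it contributes a factor $I+wE_-$. If it lies on the $j$-th line, its linear term is
$$w\operatorname{tr}(E_-H_j)=w\,(H_j)_{12},$$
where $H_j$ is the cyclic permutation of (2) starting at that line.

Let $\rho$ be the height of the midpoint on that line for the triangle being left. By (F3), $H_j=F^{-1}gF$ with $F(z)=x_j+\rho z$. Thus
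$$H_j(z)=\kappa z+\frac{x_{j+d}-x_j}{\rho},\qquad(H_j)_{12}=\frac{\Delta_j}{\rho}.$$
The numbers $w$ of the pieces based at $\xi$ on this line are their widths at height $\rho$, so they sum to $a_j\rho$. Their linear terms therefore sum to $a_j\Delta_j$. Discarding all other nonconstant terms proves the lemma. ∎

### 3.3 Gaps

Let $A$ be a lift of $\alpha$. Its endpoints are not vertices of $\tilde\mu$, because the holonomy group is discrete and $\alpha$ is not peripheral.

Call a vertex $\xi$ *adjacent* if some edge ending at $\xi$ crosses $A$. Let $C_\xi$ be the sum, over those edges, of the widths at the crossing point of the pieces based at $\xi$. Each thin piece is based at exactly one end of its edge, and the stabiliser $\langle\alpha\rangle$ of $A$ acts freely on vertices. So Lemma 2 reads
$$\ell_m(\alpha)-\ell_y(\alpha)\le\sum_{\xi\bmod\langle\alpha\rangle}C_\xi.\tag{5}$$

Measure length on each component of $\partial\mathbb H^2\smallsetminus\partial A$ by orthogonal projection to $A$. On each component, the adjacent vertices form a discrete set invariant under translation by $\ell_y(\alpha)$. Let $L_\xi$ be the distance between the predecessor and the successor of $\xi$ in this set. Over one period, each of the two components contributes $2\ell_y(\alpha)$ to the sum of the $L_\xi$. Hence
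$$\sum_{\xi\bmod\langle\alpha\rangle}L_\xi=4\ell_y(\alpha).\tag{6}$$

**Lemma 4.** *Every adjacent vertex satisfies $C_\xi\le\frac{\delta}{4}L_\xi$.*

*Proof.* Over an old puncture, $C_\xi=0$. Otherwise use the normalisation of §3.2. Then $A$ is a semicircle with endpoints $u_-<u_+$, and $(u_-,u_+)$ contains some $x_j$.

*Step 1: $g(u_-)\ge u_+$.* If $g$ has a finite fixed point, the vertical line above it covers a boundary geodesic. The geodesic $A$ stays at positive distance from that line. So in all cases $g$ has no fixed point in $[u_-,u_+]$. Since $g(x_j)>x_j$, we have $g(x)>x$ on this whole interval.

If $g(u_-)<u_+$, then $u_-<g(u_-)<u_+<g(u_+)$, so $A$ crosses $gA$. This contradicts the simplicity of $\alpha$.

It follows that, whenever $x_j\in(u_-,u_+)$,
$$x_{j-d}<u_-<x_j<u_+<x_{j+d}.$$
In particular these $j$ form a set of at most $d$ consecutive indices.

*Step 2: an upper bound for $C_\xi$.* For these $j$, define numbers in $(0,1)$ by
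$$\beta_j^-=\frac{x_j-u_-}{x_j-x_{j-d}},\qquad\beta_j^+=\frac{u_+-x_j}{x_{j+d}-x_j},\qquad r_j=\sqrt{\beta_j^-\beta_j^+}.$$
The semicircle crosses the $j$-th line at height $\sqrt{(x_j-u_-)(u_+-x_j)}=\Delta_jr_j$. With $r=\max r_j$, Lemma 3 gives
$$C_\xi=\sum_ja_j\Delta_jr_j\le\delta r.$$

*Step 3: a lower bound for $L_\xi$.* Fix $j$ with $r_j=r$, and consider the arc
$$I=(x_{j+d},+\infty)\cup\{\infty\}\cup(-\infty,x_{j-d}).$$
It contains no adjacent vertex other than $\xi$. Indeed, an edge from another point of $I$ could reach $A$ only by crossing one of the edges $\operatorname{Re}z=x_{j\pm d}$. So $L_\xi$ is at least the projected length of $I$.

A point $x\notin[u_-,u_+]$ projects to the point of $A$ with arclength coordinate $\log\frac{x-u_-}{x-u_+}$. Therefore
$$L_\xi\ge\log\frac{x_{j+d}-u_-}{x_{j+d}-u_+}+\log\frac{u_+-x_{j-d}}{u_--x_{j-d}}=\log\frac{(1+\kappa^{-1}\beta_j^-)(1+\kappa\beta_j^+)}{(1-\beta_j^-)(1-\beta_j^+)}.$$
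By the AM–GM inequality, the numerator is at least $(1+r)^2$ and the denominator is at most $(1-r)^2$. Hence
$$L_\xi\ge2\log\frac{1+r}{1-r}\ge4r.$$
Together with Step 2, this proves the lemma. ∎

Combining (5), Lemma 4 and (6) gives $\ell_m(\alpha)-\ell_y(\alpha)\le\delta\,\ell_y(\alpha)$. This proves the inequalities of Theorem A.

**Proof of the Corollary.** (a) The peripheral lengths of $\mathrm{Cr}_{\gamma,\lambda_n}(m_n)$ are at most $\varepsilon(m_n)$, which tends to $0$. For essential simple curves, the ratio of the two lengths tends to $1$ by Theorem A.

(b) Both $\mathrm{Cr}_{\gamma,\lambda}(m)$ and $\mathrm{Cr}_{\gamma,\lambda'}(m)$ give $\alpha$ a length in $[e^{-\varepsilon^2/4}\ell_m(\alpha),\ell_m(\alpha)]$. This gives the first inequality. The second follows from it, because $\mathrm{Cr}_{\varphi^{-1}\gamma,\lambda}(\varphi^*m)=\varphi^*\mathrm{Cr}_{\gamma,\varphi(\lambda)}(m)$. ∎

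## 4. Sharpness

Start with the tetrahedral triangulation of a sphere with punctures $p_1,\dots,p_4$, with indices taken modulo 4. For each $i$, slit along a copy of the edge $p_ip_{i+2}$ and insert a once-punctured bigon. Triangulate the bigon with a loop $e_i$ at $p_i$ enclosing the added puncture, and an inner edge from $p_i$ to that puncture. This gives a triangulation $\lambda$ of the eight-punctured sphere.

Let $\gamma_i$ bound a small neighbourhood of $p_i$ together with the monogon enclosed by $e_i$. Let $Y$ be the component of $S_\gamma$ outside these four curves. Its induced triangulation is tetrahedral. The bands $p_1p_3$ and $p_2p_4$ each contain two thin pieces, one based at each end. There are no other thin pieces in $Y$.

Each edge of $\lambda$ that meets $Y$ does so in a single segment. So, by (3), we may prescribe $y|_Y$ and the four positive numbers $w_j$ freely. The cusp equations of $S$ can then be solved: give the inner edges shear $0$, and choose the shear of $e_i$ to satisfy the equation at $p_i$.

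Take $y|_Y$ to be the double, across $\alpha$, of a pair of pants with two cusps and a boundary geodesic $\alpha$ of length $L$. Mark it so that $p_1p_3$ and $p_2p_4$ are the doubled perpendiculars from the cusps to $\alpha$.

At each cusp normalise $g(z)=z+1$, with the perpendicular on $\operatorname{Re}z=0$. It meets a lift $|z|=\rho$ of $\alpha$. By symmetry, the other cusp of the same pair of pants lifts to $\frac12$, and the feet of the two perpendiculars are $L/2$ apart. So
$$\frac L2=\log\frac{1/2+\rho}{1/2-\rho},\qquad\text{that is,}\qquad\rho=\tfrac12\tanh\frac L4.$$

Give each thin piece the width $a\operatorname{Im}z$ in the normalisation at its base, and let $a\to0$. In the expansion of Lemma 3, the linear terms involving $E_+$ have trace zero, because the $H_j$ are upper triangular. Since $\Delta_j=1$, we get $\delta_i=a+O(a^2)$. Since $s_i=0$, also $\varepsilon^2/4=a+O(a^2)$.

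At an orthogonal crossing, the corresponding cyclic permutation of $G_1\cdots G_M$ is
$$\begin{pmatrix}\cosh(L/2)&\sinh(L/2)\\\sinh(L/2)&\cosh(L/2)\end{pmatrix}.$$
So the trace of (4) is $2\cosh(L/2)+4a\rho\sinh(L/2)+O(a^2)$. Hence $\ell_m(\alpha)=L+4a\rho+O(a^2)$, and
$$\frac{\ell_m(\alpha)}{\ell_y(\alpha)}=1+\frac{2\tanh(L/4)}L\,a+O(a^2).$$
The coefficient of $a$ tends to $\frac12$ as $L\to0$. Given $c<\frac12$, choose $L$ so that this coefficient exceeds $c$, and then take $a$ small. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

For a piece $R$, let $\operatorname{dep}(R)\in\mathbb Z_{\ge0}^l$ count the arcs of each $\gamma_i$ that separate $R$ from the core of its triangle. It is zero only for cores.

**Definition of $q_i$.** Every puncture is a vertex of $\mu$, so some core is bounded by an arc of $\gamma_i$. Let $R^i$ be the thin piece across that arc. Its base is on $\gamma_i$, and its depth is the $i$-th unit vector. Choose a direction across its band, and let $q_i$ be its number $w_j$ in (3).

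**Lemma 5.** *There is a linear map $b:\mathbb R^l\to\mathbb R^\lambda$ with image $\ker\theta$, such that replacing $\sigma$ by $\sigma+b(t)$ multiplies each $w_j$ by $e^{-t\cdot\operatorname{dep}(R_j)}$.*

*Proof.* Let $\psi$ be a real function on pieces that vanishes on cores. For a segment $c$ crossed from a piece $R$ to a piece $R'$, put
$$\partial\psi(c)=\nu(R)\psi(R)-\nu(R')\psi(R').$$
Here $\nu=+1$ or $-1$ according as the apex is on the left or the right, and $\nu=0$ for cores. This expression does not depend on the crossing direction. Along a band it telescopes:
$$\partial\psi(c_0)+\dots+\partial\psi(c_{j-1})=-\nu_j\psi(R_j),\qquad\sum_{j=0}^k\partial\psi(c_j)=0.\tag{7}$$
Conversely, any function on segments with sum zero on each band equals $\partial\psi$, with $\psi$ defined by the first formula of (7). Thus $\ker\theta$ consists of those $\partial\psi$ that are constant on the segments of each edge of $\lambda$.

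For an arc $a$ of $\gamma\smallsetminus\lambda$, let $t(a)$ be the value of $\psi$ on the piece with base $a$, minus its value on the piece across $a$.

Along a side of a triangle, from right to left, we meet first the pieces with apex on the right, in decreasing depth. We then meet the core, and then the pieces with apex on the left, in increasing depth. So passing an endpoint of $a$ leftwards increases $\nu\psi$ by $t(a)$.

Hence $\partial\psi$ agrees on two consecutive segments of an edge exactly when $t(a)=t(a')$ for the two arcs of $\gamma$ meeting between them. It is therefore constant along every edge exactly when $t(a)$ is a constant $t_i$ along each $\gamma_i$. This means $\psi=t\cdot\operatorname{dep}$.

Put $b(t)=\partial(t\cdot\operatorname{dep})$. The effect on $w_j$ follows from (3) and (7). ∎

**Part 1.** By Lemma 5, $\log q_i(b(t))=-t_i$. So the linear map $(\theta,\log q)$ is injective. By (1), it sends the subspace $\mathcal T(S)\subset\mathbb R^\lambda$ into $Z\times\mathbb R^l$.

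Since $|\lambda|=|\mu|$ and the forms $s_v$ are independent, $\dim Z=\dim\mathcal T(S)-l$. So the map is an isomorphism onto $Z\times\mathbb R^l$.

**Part 2.** By (1), $\ker\theta$ lies in the subspace $\mathcal T(S)$. Let $\sigma^0(y)$ be the point with coordinates $(y,1,\dots,1)$. Then the point with coordinates $(y,q)$ is $\sigma^0(y)+b(-\log q)$. Lemma 5 gives
$$w_j=e^{\phi_j(y)}\,q^{\operatorname{dep}(R_j)},$$
with $\phi_j$ linear. Thin pieces have nonzero depth, so Lemma 1 gives the asserted polynomial and its constant term.

Now use the expansion of Lemma 3, on the side of $\gamma_i$ where $R^i$ is based. A nonconstant term containing no $E_-$ is the trace of a strictly upper triangular matrix, so it vanishes.

Every remaining nonconstant term contains the number $w$ of a piece whose base is on $\gamma_i$, so it is divisible by $q_i$. The linear term of $R^i$ is $q_i$ times a positive function of $y$, because $(H_j)_{12}>0$. Hence $\delta_i=q_iP_i$ with $P_i(y,0)>0$.

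**Part 3.** If $(y,q)\to(y_\infty,0)$, part 2 gives the convergence of all the required lengths.

Conversely, suppose $m_n\to m_\gamma$. Then $\ell_{m_n}(\gamma)\to0$, so Corollary (a) and (F2) give $y\to y_\infty$. Also
$$0<q_iP_i(y,0)\le\delta_i\to0,\qquad P_i(y,0)\to P_i(y_\infty,0)>0.$$
So $q_i\to0$.

Finally, for $|s|\le\ell\to0$,
$$2\cosh\frac\ell2-2\cosh\frac s2=\frac{\ell^2-s^2}4\big(1+O(\ell^2)\big).$$
Together with $\delta_i=q_iP_i$, this gives the asymptotic formula. ∎

## 6. Proof of Theorem C

**(1) ⇒ (2).** Let $\omega_f$ be the number of segments in the class $f$. Both sums at $\gamma_i$ equal $|\lambda\cap\gamma_i|$.

**(2) ⇒ (1).** The equations have integer coefficients, so we may take $\omega$ positive and integral. Draw $\omega_f$ parallel copies of each edge $f$ in $S$ cut along $\gamma$. The two sides of each $\gamma_i$ carry equally many endpoints, so we can match them on regluing. The result is a family $K$ of disjoint simple closed curves and arcs between punctures of $S$.

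Fix a metric in $\mathcal T(S)$ with $\gamma$ geodesic. The lifts of $\gamma$ have a dual tree. Since the edges of $\mu$ are essential arcs, a lift of a component of $K$ follows a path without backtracking in this tree. It follows that the components of $K$ are essential. It also follows that their geodesic representatives cross the same lifts of $\gamma$ in the same order. So $\gamma$ cuts these geodesics into segments representing exactly the edges of $\mu$.

Extend the isotopy classes of arcs of $K$ to an ideal triangulation $\lambda^0$. Let $C$ be the geodesic multicurve given by the closed components of $K$. Let $\tau$ be the product of the Dehn twists about the components of $C$. Then $\lambda^n=\tau^{2n}(\lambda^0)$ still contains the arcs of $K$.

*Claim: each lift $\tilde c$ of a component of $C$ is a limit of lifts of edges of $\lambda^n$.*

Some lifted edge $\tilde e$ of $\lambda^0$ crosses $\tilde c$. Let $g$ generate the stabiliser of $\tilde c$, and consider the two complementary regions of the preimage of $C$ that adjoin $\tilde c$. Away from the twisting collars, a suitable lift of $\tau^{2n}$ acts as $g^n$ on one region and as $g^{-n}$ on the other.

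Each endpoint of $\tilde e$ either is an ideal point of the region on its side, or lies in the closed interval cut off by another boundary line of that region. Call this point or interval $Q$. It is compact and misses the fixed points of $g$. The image of the endpoint lies in $g^nQ$ on one side, and in $g^{-n}Q$ on the other. So the two image endpoints converge to the two endpoints of $\tilde c$. This proves the claim.

The class of a segment of $C$ is determined by two lifts of $\gamma$ crossed consecutively by some $\tilde c$. Any geodesic close enough to $\tilde c$ crosses the same two lifts consecutively. There are finitely many segments, so for large $n$ the triangulation $(\lambda^n)_\gamma$ contains every edge of $\mu$. By maximality, it equals $\mu$.

**(2) ⇔ (3).** Stiemke's lemma says that a subspace of $\mathbb R^\mu$ contains a strictly positive vector if and only if its orthogonal complement contains no nonzero nonnegative vector.

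For the subspace defined by $s_v=s_{\bar v}$, the orthogonal complement consists of the vectors with entry $h(v)+h(v')$ on each edge $vv'$. Here $h$ vanishes at old punctures and satisfies $h(\bar v)=-h(v)$. By the independence of the $s_v$, such a vector is zero only when $h=0$.

So (2) fails exactly when some nonzero such $h$ has $h(v)+h(v')\ge0$ on every edge. Given $h$, the set $J=\{h<0\}$ violates (3). Given a set $J$ violating (3), take $h=\mathbf 1_{\bar J}-\mathbf 1_J$.

**Surjectivity.** A Ptolemy groupoid has exactly one morphism between any two objects. So the image of $\pi_\gamma$ is the full subgroupoid on the triangulations just described. All the $\gamma_i$ are separating exactly when the dual graph of $\gamma$ in $S$ is a tree.

Suppose $J$ violates (3) for some $\mu$. For each $v\in J$, orient the corresponding dual edge from the component containing $\bar v$ to the component containing $v$. No edge receives two orientations, since $J\cap\bar J=\emptyset$. Every component meeting $J$ also meets $\bar J$. So every vertex with an incoming edge has an outgoing edge, and the dual graph has a cycle.

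Conversely, take a simple cycle in the dual graph, possibly a loop. It gives distinct components $Y_1,\dots,Y_k$ and a set $J=\{v_1,\dots,v_k\}$, disjoint from $\bar J$, with $v_j,\bar v_{j+1}\in Y_j$ for indices modulo $k$. Triangulate $Y_j$ so that $v_j$ is enclosed in a self-folded triangle whose loop is based at $\bar v_{j+1}$. Triangulate the other components arbitrarily. The only edge at $v_j$ then ends at $\bar v_{j+1}$. So $J$ violates (3), and $\pi_\gamma$ is not surjective. ∎
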